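\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\PP{\mathcal P}
\def\pp{\mathfrak p}
\def\dens{\overline{\delta}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title{\bf Congruences among Fermat quotients and \\ algebraic independence of $p$-adic logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Given four multiplicatively independent rational numbers $a_i$, we prove that the point
$(\log_p(a_i^{p-1}))_{i}$ lies on a fixed algebraic curve only for a set of primes $p$ of density zero.
Thus two of these four sequences of logarithms are algebraically independent.
The result extends to algebraic numbers and to formal curves. It follows from an inequality of large sieve type
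which limits the congruences modulo $p^s$ satisfied by $p$-th powers.
\end{abstract}

\section{Introduction}
In 1850, Eisenstein found that the Fermat quotient $q_p(a)=(a^{p-1}-1)/p$ satisfies
$$\sum_{k=1}^{p-1}\frac{(-1)^{k-1}}{k}\equiv 2\,q_p(2)\pmod p,$$
a finite analogue of the series for $\log 2$. Tauraso \cite[\S3]{Ta} obtained congruences of the same nature
for the reciprocals of central binomial coefficients, such as
$$p\sum_{k=1}^{p-1}\frac{2^k}{k^2}\binom{2k}{k}^{-1}\equiv -q_p(2)\quad\mbox{and}\quad
p\sum_{k=1}^{p-1}\frac{(-1)^k}{k}\binom{2k}{k}^{-1}\equiv\frac{1-L_pF_p}{2}\pmod{p^2}.$$
He pointed out that the Fibonacci and Lucas numbers appear here in place of the logarithm of the golden ratio,
which occurs in the value of the infinite series. The analogy suggests a basic question:
do the numbers $\alpha^p$ satisfy any congruences other than those predicted by the logarithms?

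Let $K$ be a Galois number field. For each prime $p$ choose a prime $\pp$ of $K$ above it, and let $\sigma_p$
be the Frobenius automorphism at $\pp$. Congruences are taken in the ring of integers of $K_\pp$, and finitely many
primes are always ignored. For $\alpha\in K^*$ let
$$x_p(\alpha)=\frac{\alpha^p}{\sigma_p(\alpha)}\equiv1\pmod p\qquad\mbox{and}\qquad \ell_p(\alpha)=\log_p x_p(\alpha).$$
For a rational number $a$ we have $x_p(a)=1+p\,q_p(a)$ and $\ell_p(a)=\log_p(a^{p-1})$.
The analogue for logarithms of Rosen's period conjecture \cite{Ro} says that, when $\alpha_1,\dots,\alpha_r$ are
multiplicatively independent, no nonzero polynomial vanishes at $(\ell_p(\alpha_1),\dots,\ell_p(\alpha_r))$
for all large $p$.

We prove that, for any four multiplicatively independent numbers and any algebraic curve $C$ over $K$, the relation
$$\big(\ell_p(\alpha_1),\ell_p(\alpha_2),\ell_p(\alpha_3),\ell_p(\alpha_4)\big)\in C$$
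holds only for a set of primes of density zero. In particular {\sl two of the four sequences
$(\ell_p(\alpha_i))_p$ are algebraically independent}. The proof also works modulo a fixed power of $p$.
For multiplicatively independent integers $a_1,\dots,a_4$ and any $F_2,F_3,F_4\in\QQ[t]$, the primes such that
$$a_i^{p-1}\equiv F_i\big(a_1^{p-1}\big)\pmod{p^s}\qquad\mbox{for $i=2,3,4$}$$
have upper density $O(s^{-1/10}\log s)$, uniformly in the polynomials.

For complex logarithms of algebraic numbers, and for $p$-adic ones at a fixed prime, the existence of two algebraically
independent values is a classical open problem. There one has the linear independence theorems of Baker and Brumer,
the rank estimates of Waldschmidt and Masser (see \cite{Da}), and the work of Roy and Waldschmidt \cite{RW}
on quadratic relations. For varying $p$, Bachmann \cite{Ba} recently proved that $q_p(2)\not\equiv0\pmod p$
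infinitely often, by a determinant method due to Matsusaka \cite{Ma}. See \cite{MS} for related irrationality questions.

Our result falls short of the full conjecture. It does not identify the independent pair, and it does not
exclude surfaces. The curve must not depend on $p$, so the normalization of $\ell_p$ matters.

As in \cite{Ma,Ba}, we construct one nonzero determinant which is divisible by many primes. Ours is an interpolation determinant
in the style of Laurent \cite{La}, and the way it compares the points $l$ and $l+p$ is inspired by the work of
Perelli and Zannier \cite{PZ} on recurrent sequences modulo $p$. The decisive point is to impose the numerous conditions coming from the curve
on a short interval, where heights are small. This turns a loss proportional to their number into a loss proportional to its square root.
We prepare the determinant in Section 2, estimate it in Section 3, and deduce the results above in Section 4.

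\section{Known and new facts concerning auxiliary polynomials}
Let $D=[K:\QQ]$. For a place $w$ of $K$, let $D_w$ be its local degree and let $|\cdot|_w$ extend
the usual absolute value or a $p$-adic one. The {\it height} of $\beta=(\beta_1,\dots,\beta_J)\in K^J$ is
$$h(\beta)=\sum_w\frac{D_w}{D}\log\|\beta\|_w,\qquad\mbox{where}\quad\|\beta\|_w=\max(1,|\beta_1|_w,\dots,|\beta_J|_w).$$
We write $\dens(\PP)$ for the upper density of a set of primes $\PP$ among all primes. We also put $d_b=\mbox{lcm}(1,\dots,b)$ and
$U^{[\lambda]}=U^{(\lambda)}/\lambda!$. The following standard facts will be used.

\begin{enumerate}
\item[(i).] (Product formula) $\sum_w D_w\log|\Delta|_w=0$ for $\Delta\in K^*$.

\item[(ii).] (Prime number theorem) $d_b\leq3^b$ for large $b$. Moreover, if
$$\sum_{p\in\PP,\ n<p\leq2n}\log p\leq(c+o(1))\,n\qquad\mbox{as $n\to\infty$},$$
then $\dens(\PP)\leq c$.

\item[(iii).] Fix a basis and a finite system of linear equations for a subspace $V\subset K^J$.
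For all large $p$, every $\pp$-integral vector of $V$ is a $\pp$-integral combination of the basis.
Also, every $\pp$-integral vector of $K^J$ which satisfies the equations modulo $p^s$ is congruent modulo $p^s$ to a vector of $V$.
Both statements hold as soon as the given coefficients are $\pp$-integral and suitable nonzero minors are units.

\item[(iv).] (Hilbert--Samuel, see \cite[\S13]{Mt}) Let $\mathfrak m$ be the maximal ideal of $R=K[[X_1,\dots,X_r]]$.
If $R/\mathfrak a$ has Krull dimension at most $\rho$, then $\dim_K R/(\mathfrak a+\mathfrak m^s)=O(s^\rho)$.
\end{enumerate}

We need a basis of polynomials whose derivatives have small denominators. The next one is a familiar variant of
Fel'dman's polynomials. Its integrality comes from the expansion of binomial coefficients in multiple harmonic sums,
as in \cite[Lemma 2.2]{Ta}.

\begin{lem}\label{L21} Let $b\leq n$ with $b$ large, and let $s\geq1$. For $i=ab+c$ with $0\leq a<s$ and $0\leq c<b$ put
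$$U_i(t)=\binom tb^{a}\binom tc.$$
Then $U_i$ has degree $i$, and its coefficients are $p$-integral for $p>b$. For integers $0\leq x\leq3n$ and $0\leq\lambda<s$,
the number $d_b^{\,s}\,U_i^{[\lambda]}(x)$ is an integer of absolute value at most $(33n/b)^{sb}$.
\end{lem}
\begin{proof} The first two claims are clear. We have
$$\binom{x+z}{c}=\sum_{j=0}^c\binom{x}{c-j}\binom zj\qquad\mbox{and}\qquad
\binom zj=(-1)^{j-1}\frac zj\prod_{k=1}^{j-1}\Big(1-\frac zk\Big)\quad\mbox{for $j\geq1$}.$$
So $\binom{x+d_bz}{c}\in\ZZ[z]$ for $c\leq b$. Hence $U_i(x+d_bz)\in\ZZ[z]$, which gives the integrality.
For $|z|=1$ and $c\leq b$,
$$\left|\binom{x+z}{c}\right|\leq\binom{3n+c}{c}\leq\binom{3n+b}{b}\leq\Big(\frac{11n}{b}\Big)^b.$$
Since $U_i$ has at most $s$ such factors, the bound follows from Cauchy's inequality and (ii).
\end{proof}

For a subspace $V\subset K^J$ and a nonempty set $S\subset\{1,\dots,J\}$, let $V_S$ be the projection of $V$ to $K^S$.
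We call $V$ {\it balanced} if
$$\frac{\dim V_S}{|S|}\geq\frac{\dim V}{J}\qquad\mbox{for every such $S$}.$$
The following zero estimate is a difference analogue of Shidlovsky's lemma. It will be essential that the number of conditions
needs to exceed the number of unknowns only by an amount independent of $m$ and $n$.

\begin{thm}\label{T22} Let $\beta_1,\dots,\beta_J\in K^*$ be distinct, let $V\subset K^J$ be balanced of dimension $H$,
and let $J\leq m\leq n$. Let $A_1,\dots,A_J\in K[t]$ have degree less than $L$, where
$$JL\leq s\big(H(m-J)+2n-J\big).$$
Assume that
\begin{align*}
&\sum_{j=1}^J v_j\,\beta_j^l\,A_j(t)\equiv0\pmod{(t-l)^s}&&\mbox{for $v\in V$ and $l=0,\dots,m-1$},\\
&\sum_{j=1}^J \beta_j^k\,A_j(t)\equiv0\pmod{(t-k)^s}&&\mbox{for $k=n+1,\dots,3n$}.
\end{align*}
Then $A_1=\dots=A_J=0$.
\end{thm}
\begin{proof} Suppose that $S=\{j:A_j\neq0\}$ is not empty, and consider the square matrix
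$$M(t)=\big(\beta_j^i\,A_j(t+i)\big)_{0\leq i<|S|,\ j\in S}.$$
The coefficient of $t^{\sum_{j\in S}\deg A_j}$ in $\det M(t)$ is the Vandermonde determinant of the $\beta_j$, $j\in S$,
times the leading coefficients of the $A_j$. Thus $\det M(t)$ is a nonzero polynomial of degree less than $|S|L$.

Let $0\leq l<m-J$. The first hypothesis at the points $l+i$ shows that $M(t)$ maps each constant vector
$(v_j\beta_j^l)_{j\in S}$, $v\in V$, to a vector divisible by $(t-l)^s$. These constant vectors form a space of dimension $\dim V_S$.
Completing a basis of that space to a basis of $K^S$, we see that $\det M(t)$ vanishes at $l$ to order at least $s\dim V_S$.
In the same way it vanishes to order at least $s$ at $k=n+1,\dots,3n-J$. Its number of zeros is therefore at least
$$s(m-J)\dim V_S+s(2n-J)\geq\frac{|S|}{J}\,s\big(H(m-J)+2n-J\big)\geq|S|L,$$
which is a contradiction.
\end{proof}

\section{A preliminary inequality}
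We now bound the density of the primes for which a vector of $p$-th powers is close to a given subspace.
The bound depends on the subspace only through its dimension.

\begin{thm}\label{T31} Let $\beta_1,\dots,\beta_J\in K^*$ be distinct, let $s,H\geq1$ be integers, and let $V\subset K^J$ be a subspace
of dimension at most $H$. Let $\PP$ be the set of primes $p$ such that
$$(\beta_1^p,\dots,\beta_J^p)\equiv v\pmod{p^s}\qquad\mbox{for some $v\in V$, depending on $p$}.$$
Then
$$\dens(\PP)\leq14D\,\frac{h(\beta)\sqrt H}{s}+20D\,\frac{H^{3/2}\log(33J)}{J}.$$
\end{thm}
\begin{proof} Put $\theta=H/J$. We may assume that $\PP$ is infinite and that $\theta<1/4$, since otherwise the claim is trivial.

Choose a nonempty set $S$ for which $\dim V_S/|S|$ is minimal, and put $J'=|S|$ and $H'=\dim V_S$.
Then $V_S$ is balanced. Since the $\beta_j^p$ are units for large $p\in\PP$, we have $H'\geq1$. Hence
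\begin{equation}\label{E31}
H'\leq H\qquad\mbox{and}\qquad\frac1{J'}\leq\frac{H'}{J'}\leq\theta.
\end{equation}
Fix a basis $\mathcal B$ of $V_S$ whose coordinates are algebraic integers.

In the rest of the proof $n\to\infty$, and the implied constants may depend on $K$, $\beta$, $\mathcal B$, $H$ and $s$. Let
$$m=\left\lfloor\frac n{\sqrt H}\right\rfloor,\qquad
L=\left\lfloor\frac{s\big(H'(m-J')+2n-J'\big)}{J'}\right\rfloor,\qquad N=J'L,\qquad b=\left\lceil\frac Ls\right\rceil.$$
For large $n$, \eqref{E31} gives $n/J\leq b\leq3\theta n+1\leq n$ and
\begin{equation}\label{E32}
NL\leq\frac{s^2(H'm+2n)^2}{J'}\leq2s^2\big(\theta Hm^2+4\theta n^2\big)\leq10\,\theta s^2n^2.
\end{equation}

\medskip
\noindent{\sl The determinant.} Take the polynomials $U_i$ of Lemma \ref{L21}. For an integer $x$, a vector $v\in K^S$ and $0\leq\lambda<s$,
define the row of length $N$
$$R(x,v,\lambda)=\Big(d_b^{\,s}\,v_j\,\beta_j^x\,U_i^{[\lambda]}(x)\Big)_{j\in S,\ 0\leq i<L}.$$
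Let $\mathbf 1=(1,\dots,1)$ and consider the matrix whose rows are
$$R(l,v,\lambda)\quad(0\leq l<m,\ v\in\mathcal B)\qquad\mbox{and}\qquad R(k,\mathbf 1,\lambda)\quad(n<k\leq3n),$$
for all $0\leq\lambda<s$. The polynomials $U_0,\dots,U_{L-1}$ form a basis in degree less than $L$, so
by Theorem \ref{T22} this matrix has rank $N$. It has $s(H'm+2n)=N+O(1)$ rows.
After deleting $O(1)$ rows we obtain a square matrix with determinant $\Delta\in K^*$.

\medskip
\noindent{\sl Its size.} The sum of the integers $x$ over all the rows is at most
$$sH'm^2+s\cdot2n\cdot3n\leq7sn^2.$$
By Lemma \ref{L21}, at every finite place $w$ we have
\begin{equation}\label{E33}
\log|\Delta|_w\leq7sn^2\log\|\beta\|_w.
\end{equation}
At an infinite place, the integers $d_b^{\,s}U_i^{[\lambda]}(x)$ are bounded by $(33J)^{L+s}$, and the determinant has $N!$ terms with $N=O(n)$.
So by \eqref{E32}
\begin{equation}\label{E34}
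\log|\Delta|_w\leq7sn^2\log\|\beta\|_w+10\,\theta s^2n^2\log(33J)+O(n\log n).
\end{equation}

\medskip
\noindent{\sl Its divisibility.} Let $p\in\PP$ with $n<p\leq2n$. For large $n$ all the entries of the matrix are $\pp$-integral.
By (iii) there are $\pp$-integral numbers $c_v$ such that
$$(\beta_j^p)_{j\in S}\equiv\sum_{v\in\mathcal B}c_v\,v\pmod{p^s}.$$
Let $0\leq l<m$, so that $n<l+p\leq3n$. Since $p>b$, the polynomial $U_i$ has $p$-integral coefficients, and Taylor's formula gives
$$U_i^{[\lambda]}(l+p)\equiv\sum_{\mu=\lambda}^{s-1}\binom\mu\lambda p^{\mu-\lambda}\,U_i^{[\mu]}(l)\pmod{p^{s-\lambda}}.$$
Multiplying by $d_b^{\,s}\beta_j^l\beta_j^p$ we get
$$R(l+p,\mathbf 1,\lambda)\equiv\sum_{v\in\mathcal B}\ \sum_{\mu=\lambda}^{s-1}c_v\binom\mu\lambda p^{\mu-\lambda}\,R(l,v,\mu)\pmod{p^{s-\lambda}}.$$
For all but $O(1)$ values of $l$, uniformly in $p$, no row attached to $l$ or to $l+p$ has been deleted.
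For these $l$ and for each $\lambda$, subtract the right-hand side from the row $R(l+p,\mathbf 1,\lambda)$.
The rows so modified are distinct, and none of them occurs on a right-hand side. Thus $\Delta$ is unchanged, and
each of these $l$ contributes a factor $p^{s+(s-1)+\dots+1}$. Therefore
\begin{equation}\label{E35}
\log|\Delta|_\pp\leq-\big(m-O(1)\big)\,\frac{s^2}{2}\log p.
\end{equation}

\medskip
Finally we apply (i), using \eqref{E35} at the chosen places above the primes of $\PP\cap(n,2n]$, and \eqref{E33}, \eqref{E34} at all the others.
This gives
$$\frac{\big(m-O(1)\big)s^2}{2D}\sum_{p\in\PP,\ n<p\leq2n}\log p\leq7sn^2h(\beta)+10\,\theta s^2n^2\log(33J)+O(n\log n).$$
Since $m\sim n/\sqrt H$, the theorem follows from (ii).
\end{proof}

The square root in the first term comes from the choice $m\approx n/\sqrt H$.
For a curve we will have $H\asymp s$, so a bound linear in $H$ would give nothing.

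\section{Proofs of the main results and a conjecture}
Let $\alpha_1,\dots,\alpha_r\in K^*$ be multiplicatively independent, and write
$$x_p=\big(x_p(\alpha_1),\dots,x_p(\alpha_r)\big)\qquad\mbox{and}\qquad\ell_p=\big(\ell_p(\alpha_1),\dots,\ell_p(\alpha_r)\big).$$
For a set of primes $\PP$, the congruences modulo $p^s$ which hold on $\PP$ form the ideal
$$I_\PP(s)=\big\{Q\in K[Y_1,\dots,Y_r]\,:\ Q(x_p)\equiv0\!\!\pmod{p^s}\ \mbox{ for all large $p\in\PP$}\big\}.$$
Let $H_\PP(s)$ be its codimension over $K$. Since $x_p(\alpha_i)\equiv1\pmod p$, we have $H_\PP(s)\leq s^r$.
If all the $x_p(\alpha_i)$ could be expressed as polynomials in one of them modulo $p^s$, we would have $H_\PP(s)\leq s$.
We show that for $r\geq4$ the growth is faster than linear.

\begin{thm}\label{T41} There is a constant $c_0$, depending only on $K$ and $\alpha_1,\dots,\alpha_r$, such that
\begin{equation}\label{E41}
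\dens(\PP)\leq c_0\left(\frac{d\sqrt H}{s}+\frac{H^{3/2}\log(2d)}{d^{\,r}}\right)
\end{equation}
for any set of primes $\PP$ and any positive integers $s,d,H$ with $H\geq H_\PP(s)$.
Consequently, if $\dens(\PP)>0$, then
$$H_\PP(s)\gg s^{2r/(r+3)}(\log s)^{-2/(r+3)}\qquad\mbox{as $s\to\infty$}.$$
\end{thm}
\begin{proof} For $j\in\{0,\dots,d-1\}^r$ put $\beta_j=\alpha_1^{j_1}\cdots\alpha_r^{j_r}$.
These $J=d^{\,r}$ numbers are distinct, and $h(\beta)\leq rd\,h(\alpha_1,\dots,\alpha_r)$.

Let $V_0\subset K^J$ be defined by the equations $\sum_jQ_jv_j=0$, where $\sum_jQ_jY^j$ runs over the polynomials of $I_\PP(s)$
of degree less than $d$ in each variable. Then $\dim V_0\leq H$. By (iii), for all large $p\in\PP$ the vector of monomials
$$(x_p^{\,j})_j=\big(\beta_j^p/\sigma_p(\beta_j)\big)_j$$
is congruent modulo $p^s$ to a vector of $V_0$. So if $\sigma_p=\sigma$, then $(\beta_j^p)_j$ is congruent modulo $p^s$ to a vector of
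$$V_\sigma=\big\{(\sigma(\beta_j)\,v_j)_j\,:\ v\in V_0\big\}.$$
Applying Theorem \ref{T31} to each of the $D$ subspaces $V_\sigma$ and adding, we obtain \eqref{E41}.

Now let $\dens(\PP)>0$ and $H=H_\PP(s)$, which is at least $1$. Take
$$d=\left\lceil c_1\big(H^{3/2}\log(2H)\big)^{1/r}\right\rceil.$$
If $c_1$ is large enough, independently of $s$, then the second term in \eqref{E41} contributes at most $\dens(\PP)/2$. Hence
$$s\ll d\sqrt H\ll H^{(r+3)/(2r)}\big(\log(2H)\big)^{1/r}.$$
The last claim follows because $H\leq s^r$.
\end{proof}

We can now prove the statements of the introduction. For a power series $F$, let $F^{<s}$ be the sum of its terms of total degree less than $s$.

\begin{thm}\label{T42} Let $\alpha_1,\dots,\alpha_4\in K^*$ be multiplicatively independent.
Let $F_1,\dots,F_g\in K[[X_1,\dots,X_4]]$ generate an ideal $\mathfrak a$ whose quotient ring has Krull dimension at most one. For $s\geq2$ let
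$$\PP_s=\big\{p\,:\ F_1^{<s}(\ell_p)\equiv\dots\equiv F_g^{<s}(\ell_p)\equiv0\!\!\pmod{p^s}\big\}.$$
Then
$$\dens(\PP_s)=O\big(s^{-1/10}\log s\big).$$
In particular, for any algebraic set $C\subset\mathbb A^4$ over $K$ of dimension at most one, the primes such that $\ell_p\in C$ have density zero.
\end{thm}
\begin{proof} Let $E(X)=\sum_{j<s}X^j/j!$. Since $\ell_p(\alpha_i)\equiv0\pmod p$, for $p>s$ we have
$$x_p(\alpha_i)=\exp\big(\ell_p(\alpha_i)\big)\equiv E\big(\ell_p(\alpha_i)\big)\pmod{p^s}.$$
Consider the homomorphism
$$K[Y_1,\dots,Y_4]\longrightarrow K[[X_1,\dots,X_4]]/(\mathfrak a+\mathfrak m^s),\qquad Y_i\longmapsto E(X_i).$$
If $Q$ is in its kernel, then $Q(E(X_1),\dots,E(X_4))$ is a combination, with polynomial coefficients, of the $F_\nu^{<s}$ and of the monomials
of degree $s$. These coefficients are $\pp$-integral for large $p$, so $Q\in I_{\PP_s}(s)$.
By (iv) there is an integer $c$ such that $H_{\PP_s}(s)\leq cs$ for all $s$.
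Letting $r=4$, $H=cs$ and $d=\lceil s^{2/5}\rceil$ in \eqref{E41}, we find
$$\dens(\PP_s)\ll s^{2/5-1/2}+s^{3/2-8/5}\log s\ll s^{-1/10}\log s.$$

For the last claim, take for $F_1,\dots,F_g$ polynomials defining $C$. The quotient ring is then the completion of a local ring
of dimension at most one, or the zero ring. Moreover $F_\nu^{<s}(\ell_p)\equiv F_\nu(\ell_p)\pmod{p^s}$ for large $p$.
So for each $s$, all but finitely many of the primes with $\ell_p\in C$ belong to $\PP_s$. Now let $s\to\infty$.
\end{proof}

\begin{cor}\label{C43} Let $\alpha_1,\dots,\alpha_4\in K^*$ be multiplicatively independent.
\begin{enumerate}
\item[(a)] For any set of primes $\PP$ with $\dens(\PP)>0$, there are indices $i<j$ such that no nonzero $P\in K[X,Y]$ satisfies
$$P\big(\ell_p(\alpha_i),\ell_p(\alpha_j)\big)=0\qquad\mbox{for all large $p\in\PP$}.$$
\item[(b)] Let $s\geq2$ and $F_1,\dots,F_4\in K[t]$. The primes $p$ for which there is some $\tau_p\equiv0\pmod p$ with
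$$x_p(\alpha_i)\equiv F_i(\tau_p)\pmod{p^s}\qquad\mbox{for $i=1,\dots,4$}$$
have upper density $O(s^{-1/10}\log s)$. The implied constant does not depend on the $F_i$.
\end{enumerate}
\end{cor}
\begin{proof} (a) Suppose that each pair satisfies a relation $P_{ij}\neq0$. An irreducible variety of dimension at least two has
two algebraically independent coordinates. Hence the six equations $P_{ij}(X_i,X_j)=0$ define an algebraic set of dimension at most one.
It contains $\ell_p$ for all large $p\in\PP$, which contradicts Theorem \ref{T42}.

(b) Let $\PP$ be this set of primes. The kernel of the map $K[Y_1,\dots,Y_4]\to K[t]/(t^s)$ given by $Y_i\mapsto F_i(t)$ is contained in $I_\PP(s)$.
So we can apply \eqref{E41} with $H=s$ and $d=\lceil s^{2/5}\rceil$.
\end{proof}

The congruences for integers stated in the introduction correspond to $\tau_p=a_1^{p-1}-1$.

For a variety of dimension $\rho$ the natural value of $H$ is of order $s^\rho$, and the factor $\sqrt H$ in Theorem \ref{T31}
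is too large as soon as $\rho\geq2$. We expect that it can be almost removed.

\begin{conj} For any $K$ and any $\varepsilon>0$ there are $c,\theta>0$ such that, in the setting of Theorem \ref{T31},
$$H\leq\theta J\quad\mbox{and}\quad s\geq c\,\big(1+h(\beta)\big)H^\varepsilon\qquad\mbox{imply}\qquad\dens(\PP)\leq\varepsilon.$$
\end{conj}

For a hypersurface in $r$ variables one could then take $H\asymp s^{r-1}$ and $d\asymp s^{1-1/r}$ in the proofs above.
The conjecture would thus show that any nonzero polynomial vanishes at $\ell_p$ only for a set of primes of density zero.

\end{document}
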